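\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}

\numberwithin{equation}{section}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\R}{\mathbb R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A direct proof of the bulk estimate]{A direct proof of the bulk
estimate for superconductors near the second critical field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fournais and Helffer which
bounds the Ginzburg-Landau order parameter, away from the boundary, near
the second critical field. The proof iterates two local energy
inequalities. It uses neither compactness nor the projection on the
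lowest Landau level, and it gives an explicit remainder.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Omega\subset\R^2$ be a bounded, smooth, simply connected domain,
the cross section of a superconducting cylinder in a constant magnetic
field. The Ginzburg-Landau energy of an order parameter $\psi$ and a
vector potential ${\bf A}$ is
\begin{equation*}
 {\mathcal G}(\psi,{\bf A})=\int_\Omega
 \Big(|p_{\kappa\sigma{\bf A}}\psi|^2-\kappa^2|\psi|^2
 +\frac{\kappa^2}{2}|\psi|^4+(\kappa\sigma)^2|\curl{\bf A}-1|^2\Big)\,dx .
\end{equation*}
Here $p_{\bf A}=-i\nabla+{\bf A}$, the parameter $\kappa>0$ depends on
the material, and $\sigma>0$ measures the applied field. We write
$b=\kappa/\sigma$ and $|t|_+=\max(t,0)$.

For large $\kappa$, the second critical field corresponds to $b=1$. When
$b>1$ the interior of the sample is superconducting, and when $b<1$
superconductivity can survive only near the boundary \cite{SS,Pan}.
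Sandier and Serfaty \cite{SS} and Aftalion and Serfaty \cite{AS} asked
for a pointwise bound on $\psi$ in the interior as $b$ decreases to $1$.
Fournais and Helffer \cite[Theorem~2.1]{FH} proved that all critical
points of ${\mathcal G}$ satisfy
\begin{equation}\label{eq:intro}
 |\psi(x)|\leq C\,|b-1|_+^{1/2}+o(1)
 \qquad\text{as }\ \kappa\to\infty,\quad
 \kappa\dist(x,\partial\Omega)\to\infty .
\end{equation}
Their proof starts from $W^{2,p}$ estimates on ${\bf A}$ and the
Giorgi-Phillips theorem. Three compactness arguments and a Liouville
theorem at $b=1$ lead to an equation in the lowest Landau level, and a
second Liouville theorem is proved for that equation by means of the
kernel of the Landau projection. Fournais and Kachmar
\cite[Theorem~1.4]{FK} later obtained a rate for the remainder, using
\eqref{eq:intro} as an input to a further blow-up argument.

Our purpose is to prove \eqref{eq:intro} directly; the precise statement
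is Theorem~\ref{thm:main}. The idea is as follows. After scaling, and up
to terms which vanish when $b$ and the magnetic field equal $1$, the
equation for the order parameter $u$ is the first order system
\[
 Du=w,\qquad D^*w=-|u|^2u,
\]
where $D$ is a magnetic Cauchy-Riemann operator. The operator $D^*$ is
coercive, so $w$ is of third order in $u$. If we test the second equation
against $u$ on a disc of radius $R$, the localization error
$R^{-1}\int|u||w|$ is therefore of the same order as the main term
$\int|u|^4$, and it carries a negative power of $R$. For one large, fixed
$R$, the bound on $u$ is then halved each time we move a distance $2R$
away from the boundary, until it reaches the size $|b-1|_+^{1/2}$.

The individual tools are classical. The factorization through $D$ is
that of Bogomol'nyi \cite{Bog}; it was used near the second critical
field in \cite{SS}, and a related identity appears in the work of Almog
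\cite{Alm}. The coercivity of $D^*$ is the basic $L^2$ estimate for
$\overline\partial$ \cite{Hor}. The closest earlier argument is the proof
of \cite[Proposition~3.4]{FH}, where the spectral gap is combined with
the quartic term on large discs and the result is iterated. What we add
is the observation that, with $w$ kept as a second unknown, such an
iteration can be carried out on the original equation and at a fixed
scale. No result of \cite{FH} is used.

Finally, the first term in \eqref{eq:intro} has the right size. For fixed
$b>1$ and for minimizers, the mean of $|\psi|^4$ over an interior disc
tends, as $\kappa\to\infty$, to a limit which is at least
$\alpha(1-b^{-1})^2$, with $\alpha>0$ universal \cite[Theorem~1.4]{SS}.

\section{The uniform bound for the Ginzburg-Landau system}
The critical points of ${\mathcal G}$ are the weak solutions
$(\psi,{\bf A})\in H^1(\Omega,\mathbb C)\times H^1(\Omega,\R^2)$ of
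\begin{equation}\label{eq:GL}
\begin{cases}
 p_{\kappa\sigma{\bf A}}^2\psi=\kappa^2(1-|\psi|^2)\psi
   &\text{in }\Omega,\\[2pt]
 (\partial_2,-\partial_1)\curl{\bf A}
   =-\frac{1}{\kappa\sigma}
   \Re\big(\overline\psi\,p_{\kappa\sigma{\bf A}}\psi\big)
   &\text{in }\Omega,\\[2pt]
 \nu\cdot p_{\kappa\sigma{\bf A}}\psi=0,\qquad \curl{\bf A}=1
   &\text{on }\partial\Omega .
\end{cases}
\end{equation}
We work in the gauge where $\Div{\bf A}=0$ in $\Omega$ and
${\bf A}\cdot\nu=0$ on $\partial\Omega$. We need two standard facts about
solutions (see \cite{DGP,FHBook}): they are smooth in $\Omega$, and the
maximum principle gives
\begin{equation}\label{eq:max}
 |\psi|\leq1 .
\end{equation}
Throughout, $C$ and $c$ denote positive universal constants and
$C_\Omega$ a constant depending only on $\Omega$. Their values may change
from line to line.

\begin{theorem}\label{thm:main}~\\
For all $\kappa,\sigma>0$, all solutions $(\psi,{\bf A})$ of
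\eqref{eq:GL} and all $x\in\Omega$,
\begin{equation}\label{eq:main}
 |\psi(x)|\leq C\Big|\frac{\kappa}{\sigma}-1\Big|_+^{1/2}
 +Ce^{-c\kappa\dist(x,\partial\Omega)}+C_\Omega\,\kappa^{-1/4}.
\end{equation}
In particular, let $g_1:\R_+\to\R_+$ tend to $+\infty$ at infinity, and
let $\omega_\kappa$ be the set of $x\in\Omega$ with
$\dist(x,\partial\Omega)\geq g_1(\kappa)/\kappa$. Then
\begin{equation}\label{eq:FH}
 \|\psi\|_{L^\infty(\omega_\kappa)}\leq
 C\Big|\frac{\kappa}{\sigma}-1\Big|_+^{1/2}+g_2(\kappa),
\end{equation}
where $g_2(\kappa)=Ce^{-cg_1(\kappa)}+C_\Omega\kappa^{-1/4}$ tends to $0$
as $\kappa\to\infty$.
\end{theorem}

The estimate \eqref{eq:FH} is \cite[Theorem~2.1]{FH}, with an explicit
function $g_2$.

\begin{proof}
If $\kappa>2\sigma$, then \eqref{eq:main} follows from \eqref{eq:max}, so
let $\sigma\geq\kappa/2$. Testing the first equation against $\psi$ gives
$\|p_{\kappa\sigma{\bf A}}\psi\|_2\leq\kappa|\Omega|^{1/2}$. By the second
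equation, \eqref{eq:max} and the Sobolev inequality in $H^1_0(\Omega)$,
\[
 \|\curl{\bf A}-1\|_4\leq C_\Omega\|\nabla\curl{\bf A}\|_2
 \leq\frac{C_\Omega}{\kappa\sigma}\|p_{\kappa\sigma{\bf A}}\psi\|_2
 \leq\frac{C_\Omega}{\sigma}.
\]
Put $\ell=\sqrt{\kappa\sigma}$ and, for $y\in U:=\ell\,\Omega$,
\[
 u(y)=\psi(y/\ell),\qquad {\bf a}(y)=\ell\,{\bf A}(y/\ell).
\]
Then $p_{\bf a}^2u=b(1-|u|^2)u$ in $U$ with $b=\kappa/\sigma$, and
\[
 \|\curl{\bf a}-1\|_{L^4(U)}
 =(\kappa\sigma)^{1/4}\|\curl{\bf A}-1\|_{L^4(\Omega)}
 \leq C_\Omega\,\kappa^{-1/2}.
\]
Since $\ell\geq\kappa/\sqrt2$, Theorem~\ref{thm:local} below, applied at
the point $\ell x$, gives \eqref{eq:main}.
\end{proof}

\section{Estimates for the scaled problem}
Let $U\subset\R^2$ be open, let ${\bf a}\in C^\infty(U,\R^2)$ and $b>0$,
and let $u\in C^\infty(U,\mathbb C)$ satisfy
\begin{equation}\label{eq:GLb}
 p_{\bf a}^2u=b(1-|u|^2)u,\qquad |u|\leq1\qquad\text{in }U .
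\end{equation}
We write
\[
 h=\curl{\bf a},\qquad \epsilon=|b-1|_++\|h-1\|_{L^4(U)},\qquad
 \rho(x)=\dist(x,\R^2\setminus U).
\]

\begin{theorem}\label{thm:local}~\\
There are universal constants $C,c>0$ such that every solution of
\eqref{eq:GLb} satisfies
\[
 |u(x)|\leq C\big(\sqrt\epsilon+e^{-c\rho(x)}\big)
 \qquad\text{for all }x\in U .
\]
\end{theorem}

For $U=\R^2$ and $h=1$ we have $\rho=\infty$, and this is the bound
$|u|\leq C|b-1|_+^{1/2}$ of \cite[Theorem~3.1]{FH}.

Write $p_{\bf a}=(p_1,p_2)$, and set $D=p_1-ip_2$ and $D^*=p_1+ip_2$.
Since $[p_1,p_2]=-ih$,
\begin{equation}\label{eq:factor}
 D^*D=p_{\bf a}^2-h,\qquad DD^*=p_{\bf a}^2+h .
\end{equation}
With $w:=Du$, the equation \eqref{eq:GLb} becomes
\begin{equation}\label{eq:system}
 D^*w=-Wu,\qquad W:=h-b+b|u|^2 .
\end{equation}
The following lemma collects the local estimates that we will iterate.
Its constants do not depend on $R$.

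\begin{lemma}\label{lem:local}~\\
Suppose that $R$ exceeds a suitable universal constant and that
$\epsilon\leq R^{-2}$. If $B=B(x,R)$ and $B'=B(x,2R)\subset U$, then
\begin{gather}
 |u(x)|\leq C\|u\|_{L^4(B)},\label{eq:mean}\\
 \|u\|_{L^4(B)}^4+\|w\|_{L^2(B)}^2\leq C,\label{eq:start}\\
 \|u\|_{L^4(B)}^4\leq CR\epsilon\,\|u\|_{L^4(B')}^2
   +CR^{-1/2}\|u\|_{L^4(B')}\|w\|_{L^2(B')},\label{eq:u}\\
 \|w\|_{L^2(B)}\leq
   C\|u\|_{L^\infty(B')}\big(\|u\|_{L^4(B')}^2+R\epsilon\big)
   +CR^{-1}\|w\|_{L^2(B')}.\label{eq:w}
\end{gather}
\end{lemma}

\begin{proof}
We take $R\geq1$, so that $b\leq2$. By \eqref{eq:GLb},
\[
 \Delta|u|^2=2|p_{\bf a}u|^2-2b(1-|u|^2)|u|^2\geq-4|u|^2 .
\]
Hence $e^{2t}|u(y)|^2$ is subharmonic in $(y,t)\in U\times\R$. The mean
value inequality on the unit ball centered at $(x,0)$ gives
$|u(x)|^2\leq C\int_{B(x,1)}|u|^2$, and \eqref{eq:mean} follows.

Next let $f=|b-1|_++|h-1|$ and $\mu=|1-b|_+$. Since
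$W=|u|^2+(1-b)(1-|u|^2)+h-1$ and $W-\mu=b|u|^2-|b-1|_++h-1$, we have
\begin{equation}\label{eq:W}
 W\geq|u|^2-f,\qquad |W-\mu|\leq2|u|^2+f,\qquad
 \|f\|_{L^2(B')}\leq CR\epsilon .
\end{equation}
Choose $\chi\in C_0^\infty(B')$ with $0\leq\chi\leq1$, $\chi=1$ on $B$
and $|\nabla\chi|\leq2/R$. The commutators $[D,\chi]$ and $[D^*,\chi]$
are functions of modulus $|\nabla\chi|$. Testing \eqref{eq:system}
against $\chi^2u$ therefore gives
\begin{equation}\label{eq:energy}
 \|\chi w\|_2^2+\int\chi^2W|u|^2\,dy
 \leq2\int\chi|\nabla\chi|\,|u|\,|w|\,dy .
\end{equation}
By \eqref{eq:W} it follows that
\[
 \|\chi w\|_2^2+\int\chi^2|u|^4\,dy
 \leq\int_{B'}f|u|^2\,dy+2\int\chi|\nabla\chi|\,|u|\,|w|\,dy .
\]
H\"older's inequality now gives \eqref{eq:u}. Since $|u|\leq1$, the right
side is also at most
$CR^2\epsilon+\frac12\|\chi w\|_2^2+2\|\nabla\chi\|_2^2$, which gives
\eqref{eq:start}.

It remains to prove \eqref{eq:w}. For $v\in C_0^\infty(B')$, the Sobolev
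inequality in $\R^2$ and the diamagnetic inequality
$|\nabla|v||\leq|p_{\bf a}v|$ yield
$\|v\|_4^2\leq C(\|p_{\bf a}v\|_2^2+\|v\|_2^2)$. As
$\|f\|_{L^2(B')}\leq C/R$, we get from \eqref{eq:factor}, for $R$ large,
\[
 \|D^*v\|_2^2\geq\|p_{\bf a}v\|_2^2+\|v\|_2^2-\|f\|_{L^2(B')}\|v\|_4^2
 \geq\tfrac14\|v\|_2^2 .
\]
Taking $v=\chi w$ and using \eqref{eq:system}, we find
\[
 \|\chi w\|_2\leq2\|\chi Wu\|_2+2\|w\nabla\chi\|_2 .
\]
When $b<1$, the potential $W$ contains the constant $\mu$, which need not
be small but has a favorable sign. Writing $W=\mu+(W-\mu)$ in
\eqref{eq:energy} and applying the Cauchy-Schwarz inequality, we get
\[
 \mu\|\chi u\|_2\leq\|\chi(W-\mu)u\|_2+2\|w\nabla\chi\|_2 .
\]
The last two inequalities give
$\|\chi w\|_2\leq4\|\chi(W-\mu)u\|_2+6\|w\nabla\chi\|_2$. By
\eqref{eq:W}, this implies \eqref{eq:w}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]~\\
Let $R$ be a large universal constant, to be fixed below. If
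$\epsilon>R^{-2}$, then $|u|\leq1\leq R\sqrt\epsilon$ and we are done. So
we may use Lemma~\ref{lem:local}. Put $s_k=R\max(2^{-k},\sqrt\epsilon)$.
We show by induction on $k\geq0$ that, whenever $\rho(x)\geq2(k+1)R$,
\begin{equation}\label{eq:ind}
 \|u\|_{L^4(B(x,R))}\leq s_k,\qquad
 \|w\|_{L^2(B(x,R))}\leq R^{1/4}s_k^3 .
\end{equation}
Since $s_0=R$, the case $k=0$ follows from \eqref{eq:start} if $R$ is
large.

Assume \eqref{eq:ind} for some $k$, write $s=s_k$, and let
$\rho(x)\geq2(k+2)R$. The induction hypothesis applies at every point of
$B'=B(x,2R)$, and $B'$ is covered by a universal number of discs of
radius $R$ centered at such points. Using also \eqref{eq:mean} at each
point of $B'$, we obtain
\[
 \|u\|_{L^4(B')}+\|u\|_{L^\infty(B')}\leq Cs,\qquad
 \|w\|_{L^2(B')}\leq CR^{1/4}s^3 .
\]
Moreover $R\epsilon\leq s^2/R$ by the definition of $s_k$. Thus
\eqref{eq:u} and \eqref{eq:w} give
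\[
 \|u\|_{L^4(B(x,R))}^4\leq CR^{-1/4}s^4,\qquad
 \|w\|_{L^2(B(x,R))}\leq Cs^3,
\]
with $C$ independent of $R$ and $k$. We fix $R$ so large that, in
addition, $CR^{-1/4}\leq1/16$. The right sides are then at most $(s/2)^4$
and $R^{1/4}(s/2)^3$. Since $s_k/2\leq s_{k+1}$, this proves
\eqref{eq:ind} for $k+1$.

By \eqref{eq:mean} and \eqref{eq:ind}, we have
$|u(x)|\leq CR(\sqrt\epsilon+2^{-k})$ whenever $\rho(x)\geq2(k+1)R$. We
take $k$ as large as possible, let $k\to\infty$ if $\rho(x)=\infty$, and
use $|u|\leq1$ if $\rho(x)<2R$. The theorem follows, with
$c=(\log2)/(2R)$.
\end{proof}

\begin{remark}
At the price of one more a priori estimate, the term $\kappa^{-1/4}$ in
\eqref{eq:main} can be replaced by $\kappa^{-1}$. This also recovers
\cite[Theorem~1.4]{FK}, whose remainder is $\kappa^{-1+\delta}$ at
distance $\kappa^{-1+\delta}$ from the boundary.

We may assume that $\sigma\geq\kappa/2$ and that $\kappa$ is large. Then
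$\|p_{\kappa\sigma{\bf A}}\psi\|_\infty\leq C_\Omega\kappa$ by
\cite{FHell} (see \cite[Lemma~2.2]{FK}), so $\curl{\bf A}$ is Lipschitz.
Put $m=\|\curl{\bf A}-1\|_\infty$. The norm of $h-1$ entered our proof
only through \eqref{eq:W}, so Theorem~\ref{thm:local} also holds with
$L^\infty(U)$ in place of $L^4(U)$. Hence
\[
 |\psi(x)|\leq C\big(|b-1|_+^{1/2}+m^{1/2}
 +e^{-c\kappa\dist(x,\partial\Omega)}\big).
\]
As in \cite[Section~3]{FK}, we integrate the second equation of
\eqref{eq:GL} along a shortest segment to $\partial\Omega$. This gives
\[
 m\leq\frac{C_\Omega}{\kappa}
 \big(|b-1|_+^{1/2}+m^{1/2}+\kappa^{-1}\big)
 \leq\tfrac12|b-1|_++\tfrac12m+C_\Omega\kappa^{-2}.
\]
Thus $m\leq|b-1|_++C_\Omega\kappa^{-2}$, and the claim follows.
\end{remark}

\end{document}
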